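\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{main}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fii}{\mathfrak{i}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
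\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\src}{\mathbf{s}}
\newcommand{\tgt}{\mathbf{t}}
\newcommand{\lm}{\mathsf{l}}
\newcommand{\rmu}{\mathsf{r}}
\newcommand{\ins}{\mathbin{\triangleleft}}
\newcommand{\vn}{\mathbin{\overline{\otimes}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\toto}{\rightrightarrows}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{Locally Compact Quantum 2-Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every simply connected Poisson group which is nilpotent,
and whose dual is nilpotent, is the classical limit of a family of
locally compact quantum groups. If it is the group of arrows of a
Poisson 2-group, the groupoid structure is quantized as well, and we
obtain a quantum 2-group for every nonzero real value of Planck's
constant. The proof replaces the Drinfeld double by a finite-dimensional
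crossed module of polynomial paths with two splittings. We show that
every such ``factorized crossed module'' gives rise to a Kac algebra.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A Poisson group \cite{Dr} can be quantized in two senses. In the formal
sense, $\hbar$ is an indeterminate and one looks for a Hopf algebra over
$\CC[[\hbar]]$. Etingof and Kazhdan proved that there always is one
\cite{EK}. In the analytic sense, $\hbar$ is a real number and one looks
for operators on a Hilbert space, that is, for a locally compact quantum
group \cite{KV}. Weinstein \cite{We} proposed to find these by quantizing
the symplectic double groupoid \cite{LW} of the Poisson group.

The analytic problem can be obstructed \cite{Wo,VV2}. Its known solutions
concern special classes, such as compact groups \cite{LS}, groups of
Heisenberg type \cite{Ri,SZ}, bicrossed products \cite{Kac,BS,VV}, and
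triangular structures with a suitable support \cite{DC,BG,BGNT}. To our
knowledge, it has remained open even for nilpotent groups, where
Kirillov's theory leads one to expect a complete answer.

Call a connected, simply connected Poisson group $G$ \emph{nilpotent} if
both $\fg$ and $\fg^*$ are nilpotent Lie algebras. By a \emph{unimodular
Kac algebra} we mean a von Neumann algebra $M$ with a normal unital
coassociative $*$-homomorphism $M\to M\vn M$ and a normal semifinite
faithful trace which is both left and right invariant. This is a locally
compact quantum group. We prove:

\begin{main}\label{main1}
Let $G$ be a nilpotent Poisson group. There exist a $*$-algebra $\cO$ over
$\CC[\hbar]$, free as a module, a coassociative homomorphism
$\Delta:\cO\to\cO\otimes\cO$, and, for every real $\hbar\neq0$, a
unimodular Kac algebra $M_\hbar$, such that:
\begin{enumerate}
\item $\cO/\hbar\cO$ is the algebra $\CC[G]$ of polynomials on $G$, with
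its Poisson bracket and its coproduct;
\item the specialization of $\cO$ at $\hbar$ acts faithfully on a dense
subspace of $L^2(M_\hbar)$, and the closures of these operators generate
$M_\hbar$;
\item the multiplicative unitary $W$ of $M_\hbar$ satisfies
$W^*(1\otimes x)W=\Delta(x)$ for all $x\in\cO$, on a dense domain
preserved by $W$, $W^*$ and $\cO\otimes\cO$.
\end{enumerate}
\end{main}

A Poisson 2-group is a Poisson group $G$ which is also a Poisson groupoid
whose structure maps are group homomorphisms. Chen, Sti\'enon and Xu
\cite{CSX} introduced these objects with a view to quantum 2-groups, and
showed that they correspond to Lie 2-bialgebras. Several algebraic notions
of quantum 2-group have been proposed \cite{FW,Ma,Han,CG}. We use the
following operator-algebraic one, which is modeled on the trialgebras of
Crane and Frenkel \cite{CF,Pf}.

A \emph{quantum 2-group} is a unimodular Kac algebra $M$, together with a
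von Neumann algebra $\cN$ with a normal semifinite faithful trace and an
identification $L^2(\cN)=L^2(M)$, such that the multiplicative unitary of
$M$ is induced by a trace-preserving automorphism of $\cN\vn\cN$.

For instance, for a nilpotent Lie 2-group $G\toto G_0$ one takes
$M=L^\infty(G)$, and $\cN$ is the von Neumann algebra of the groupoid. The
condition then says that $(x,y)\mapsto(x,xy)$ is a groupoid automorphism
of $G\times G$, which is the interchange law.

\begin{main}\label{main2}
Every nilpotent Poisson 2-group is the classical limit of a family of
quantum 2-groups, whose Kac algebras are as in Theorem~\ref{main1}.
\end{main}

The sense in which the groupoid structure is recovered is stated in
Theorem~\ref{thm:limit}. Both results rest on the following construction.
A \emph{factorized crossed module} is a crossed module of nilpotent Lie
groups with kernel $\RR$, split over two subgroups in a transverse way
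(Definition~\ref{def:fcm}).

\begin{main}\label{main3}
Every factorized crossed module determines, for each real $\hbar\ne0$, a
unimodular Kac algebra. If the factorized crossed module is
multiplicative, this Kac algebra is a quantum 2-group.
\end{main}

The two subgroups are allowed to overlap. Their intersection is a
symplectic group, which acts at the corners of a double groupoid of
squares. The quantum group lives on the multiplicity space of this action.
Bicrossed products correspond to a trivial intersection, and twists by a
symplectic group to the opposite extreme.

Several ideas are borrowed. The data in Theorem~\ref{main3} are the Lie
analogue of Ostrik's description of fiber functors on group-theoretical
fusion categories \cite{Os}. Lagrangian ideals go back to Bordemann
\cite{Bo}, and were used for finite nilpotent quantum groups in
\cite{DGNO}. Our crossed module is a finite-dimensional version of the
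path model of the string 2-group \cite{BCSS}. The description of a double
groupoid by polygons with colored sides is \v Severa's \cite{Se}.

Nilpotency is used throughout, and we claim nothing without it. The
classical limit is taken on polynomial observables. We do not address
norm continuity in $\hbar$, or independence of the Lagrangian ideal
chosen in Lemma~\ref{lem:ideal}.

\section{Nilpotent Lie 2-bialgebras}

In this section, we attach a factorized crossed module to a nilpotent
Poisson group. All Lie groups are connected and simply connected. A
nilpotent group is regarded as a unipotent algebraic group, so the orbits
of its polynomial actions on $\RR^n$ are closed. In particular, if two
subalgebras span its Lie algebra, then it is the product of the
corresponding subgroups.

\subsection{The double}

Let $G$ be a nilpotent Poisson group. Let $\fd=\fg\oplus\fg^*$ be its
double, with the invariant form $\ip{\cdot}{\cdot}$.

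\begin{lemma}
The Lie algebra $\fd$ is nilpotent.
\end{lemma}

\begin{proof}
An element of $\fg$ acts nilpotently on $\fg$ and on
$\fd/\fg\cong\fg^*$, hence on $\fd$. The same holds for elements of
$\fg^*$. In a nonzero semisimple Lie algebra, a subalgebra of nilpotent
elements has less than half the dimension. So $\fd$ has no such quotient,
and is solvable. Its nilradical therefore contains all ad-nilpotent
elements, and these span $\fd$.
\end{proof}

Thus the group $D$ of $\fd$ factorizes uniquely as $D=GG^*=G^*G$.

We regard a Lie 2-algebra as a Lie algebra with endomorphisms $\src,\tgt$
such that $\src\tgt=\tgt$, $\tgt\src=\src$ and $[\ker\src,\ker\tgt]=0$.
Its groupoid product is $y\circ z=y+z-\tgt y$, defined when
$\tgt y=\src z$. A subspace is \emph{stable} if $\src$ and $\tgt$ preserve
it. A bilinear form $\psi$ is \emph{multiplicative} if it is additive on
composable pairs, or equivalently if
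\[
\psi(y,z)=\psi(\src y,z)+\psi(y,\tgt z)=\psi(\tgt y,z)+\psi(y,\src z).
\]

Suppose that $G$ is a Poisson 2-group. Extend $\src$ and $\tgt$ to $\fg^*$
by $\src=1-\tgt^*$ and $\tgt=1-\src^*$. Then $\fd$ is a groupoid, and
$\ip{\cdot}{\cdot}$ is multiplicative. The graph of the groupoid product
of $G$ is a coisotropic subgroup of $G\times G\times\bar G$, so the sum of
its Lie algebra and the annihilator is a subalgebra of the double. This
says that the graph of $\circ$ is a subalgebra of $\fd^3$. Hence $\fd$ is
a Lie 2-algebra, in which $\fg$ and $\fg^*$ are stable. The orthogonal of
a stable subspace is again stable.

\begin{lemma}\label{lem:ideal}
There is an ideal $\fii\subset\fd$ with $\fii^\perp=\fii$. For a Poisson
2-group, it can be chosen to be stable.
\end{lemma}

\begin{proof}
Let $\fii$ be a maximal (stable) isotropic ideal, and suppose that
$V=\fii^\perp/\fii$ is nonzero. The space of invariants of the
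$\fd$-module $V$ is $(\fd V)^\perp$. If $\fd V\ne0$, then
$\fd V\cap(\fd V)^\perp$ is a (stable) isotropic submodule, and it is
nonzero by Engel's theorem. If $\fd V=0$, the image of
$\fg\cap\fii^\perp$ is a (stable) Lagrangian submodule. Either case
contradicts maximality.
\end{proof}

By invariance of the form, such an ideal is abelian.

\subsection{Factorized crossed modules}

\begin{definition}\label{def:fcm}
A factorized crossed module consists of:
\begin{enumerate}
\item a crossed module of nilpotent Lie groups $\Theta\to N$, with image
$R$ and with kernel $\RR$, on which $N$ acts trivially;
\item subgroups $P,Q\supset R$ with $PQ=N$, and central extensions
$\hat P,\hat Q$ of $P,Q$ by $\RR$, in each of which the preimage of $R$ is
identified with $\Theta$, so that conjugation on $\Theta$ agrees with the
action of $N$;
\item linear splittings $\hat\fp=\fp\oplus\RR$ and
$\hat\fq=\fq\oplus\RR$ which agree over $\fr$.
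\end{enumerate}
Let $\alpha,\beta$ be the resulting $2$-cocycles on $\fp,\fq$. We require
the form $\sigma=\alpha-\beta$ on $\fp\cap\fq$ to have radical $\fr$.

It is multiplicative if $N$ is a Lie 2-group, $\fp,\fq,\fr$ are stable,
and $\alpha,\beta$ are multiplicative.
\end{definition}

In the multiplicative case, $\hat P$, $\hat Q$ and $\Theta$ are Lie
2-groups, with $\src$ and $\tgt$ trivial on $\RR$.

Let $T^*N=N\ltimes\fn^*$, with product
$(a,\xi)(a',\xi')=(aa',\xi+\Ad_a^*\xi')$. Identify $\fp^*$ with the
hyperplane of functionals on $\hat\fp$ that equal $1$ on $1\in\RR$. The
coadjoint action becomes an affine action
$\mu\mapsto\Ad^*_a\mu+c_\alpha(a)$ of $P$. Set
\[
\tilde P=\{(a,\xi)\in P\times\fn^*\ :\ \xi|_\fp=c_\alpha(a)\}.
\]
This is a subgroup of $T^*N$, with Lie algebra
\begin{equation}\label{eq:lag}
\{(y,\xi)\in\fp\oplus\fn^*\ :\ \xi|_\fp=\alpha(\cdot,y)\}.
\end{equation}
Define $\tilde Q$ in the same way, and put
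$\tilde R=\tilde P\cap\tilde Q$.

\begin{proposition}\label{prop:model}
There exist a factorized crossed module, a subgroup $E\subset T^*N$, and a
surjective homomorphism $\varpi:E\to D$ whose differential preserves the
bilinear forms, such that
\[
\tilde P=\varpi^{-1}(G^*),\qquad \tilde Q=\varpi^{-1}(G),\qquad
\tilde R=\ker\varpi\cong R .
\]
For a Poisson 2-group, the factorized crossed module is multiplicative,
$E$ is a sub-2-group, and $\varpi$ is a morphism of 2-groups.
\end{proposition}

\begin{proof}
Let $\fd=\fd^1\supset\fd^2\supset\cdots$ be the lower central series. Let
$\fn$ be the Lie algebra of paths $y(u)=\sum_{k\ge1}y_ku^k$ with
$y_k\in\fd^k$. It is finite-dimensional and nilpotent. Set $\pi y=y(1)$
and $\kappa(y,z)=\int_0^1\ip{y'(u)}{z(u)}\,du$. Then
\begin{gather}
\kappa(y,z)+\kappa(z,y)=\ip{\pi y}{\pi z},\label{eq:k1}\\
\kappa([y,z],w)=\kappa(y,[z,w])-\kappa(z,[y,w]).\label{eq:k2}
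\end{gather}
With $\fii$ as in Lemma~\ref{lem:ideal}, let
$\fe\subset\fn\ltimes\fn^*$ consist of the elements
\[
\bigl(y,\ \kappa(y,\cdot)+\ip{\iota}{\pi(\cdot)}\bigr),
\qquad y\in\fn,\ \iota\in\fii,
\]
and let $\varpi$ send such an element to $\pi y+\iota$. By
\eqref{eq:k2}, and because $\fii$ is an abelian ideal, $\fe$ is a
subalgebra and $\varpi$ is a homomorphism. By \eqref{eq:k1}, $\varpi$
preserves the forms. Its kernel is
\[
\{(x,\nu(\cdot,x)):x\in\fr\},\qquad\text{where }
\fr=\pi^{-1}(\fii),\quad \nu=-\kappa .
\]

The preimages of $\fg^*$ and $\fg$ are isotropic of dimension $\dim\fn$.
They are therefore Lagrangian subalgebras of $\fn\ltimes\fn^*$, and so
have the form \eqref{eq:lag} for subalgebras with $2$-cocycles
$(\fp,\alpha)$ and $(\fq,\beta)$. Their intersection is $\ker\varpi$. It
meets $\fn^*$ trivially, so $\fp+\fq=\fn$. It projects onto the radical of
$\alpha-\beta$, so this radical is $\fr$. Moreover, for $x\in\fr$, both
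$\alpha(\cdot,x)$ and $\beta(\cdot,x)$ are restrictions of
$\nu(\cdot,x)$. By \eqref{eq:k2}, the formula
$y\triangleright(x,z)=([y,x],\nu(y,x))$ defines an action of $\fn$ on
$\fr\oplus\RR$. It extends the adjoint actions of $\hat\fp$ and $\hat\fq$.
Integrating gives the required data.

For a Poisson 2-group, let $\src,\tgt$ act on paths pointwise. Then $\fn$
is a Lie 2-algebra and $\kappa$ is multiplicative. As $\fii$ is stable, so
is $\fe$, and $\varpi$ commutes with $\src$ and $\tgt$. Hence the two
Lagrangian subalgebras are stable. This means that $\fp,\fq$ are stable
and $\alpha,\beta$ are multiplicative.
\end{proof}

\section{The reduction theorem}

In this section, we remove the action of a symplectic group from a Hilbert
space, from an algebra of differential operators, and from a convolution
algebra.

\subsection{Polynomial groupoids}\label{sec:poly}

An \emph{affine space} is a real variety isomorphic to some $\RR^n$. Maps
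and actions are polynomial. A \emph{fibration} is a map isomorphic to a
projection $B\times\RR^m\to B$. We use two facts repeatedly. First, a
principal bundle under a nilpotent group over an affine space is trivial,
hence a fibration. Second, an isomorphism of affine spaces has constant
Jacobian. Thus Lebesgue measure is canonical up to a factor, and it is
preserved by nilpotent group actions and by automorphisms of finite order.

Let $\cL\to X$ be a principal $\RR$-bundle over an affine space, and fix
$\hbar\neq0$. We write $\cS(X)$ and $L^2(X)$ for the Schwartz and the
square integrable sections of the associated line bundle. These are
functions on $\cL$ with $f(z\cdot\ell)=e^{-iz/\hbar}f(\ell)$.

Let $\cD(X)$ be the $\CC[\hbar]$-algebra of operators generated by the
polynomials on $X$ and by $i\hbar$ times the $\RR$-invariant polynomial
vector fields on $\cL$. In a trivialization it is a Weyl algebra. It is a
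$*$-algebra under the formal adjoint, and
$\cD(X)/\hbar=\CC[T^*_\cL X]$. Here $T_\cL^*X$ is the space of covectors
on $\cL$ equal to $1$ on the generator of $\RR$, modulo $\RR$.

A \emph{polynomial groupoid} is a groupoid $X\toto X_0$ of affine spaces
whose source map is a fibration, together with a central extension $\cL$
by $\RR$. The map $(x,y)\mapsto(x,xy)$ on composable pairs has constant
Jacobian, equal to $1$ over the units. So the Lebesgue measures on the
fibers form a Haar system. Inversion preserves Lebesgue measure. Hence
$\cS(X)$, with convolution $*$ and the usual involution, is a Hilbert
algebra. Multiplications are bounded by the Schur test.

We use the following properties of a Hilbert algebra \cite[Part I]{Di}.
The left multiplications $\lm(f)$ and the right multiplications $\rmu(f)$
generate von Neumann algebras which are each other's commutant. The first
carries a normal semifinite faithful trace, whose Hilbert--Schmidt
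elements are the operators $\lm(\xi)$ of the bounded vectors $\xi$. Every
bounded vector is the limit of a sequence $f_n$ in the algebra with
$\|\lm(f_n)\|$ bounded.

For a polynomial groupoid, $T^*_\cL X$ is a symplectic groupoid
\cite{CDW}. Its product is characterized by additivity of the pairing with
composable tangent vectors. Let $\cU(X)\subset\cD(X)$ be the algebra of
\emph{left multipliers}, that is, of operators $Z$ with
$Z(f*g)=(Zf)*g$ for all $\hbar$. It is the algebra of invariant operators
generated by the functions on $X_0$ and the sections of the Lie algebroid
of $\cL$. By the Poincar\'e--Birkhoff--Witt theorem, $\cU(X)/\hbar$ is the
algebra of polynomials on the base of $T^*_\cL X$, pulled back by the
source map.

\subsection{Multiplicity spaces}

Let $S$ be a nilpotent group with a nondegenerate $2$-cocycle $\sigma$ on
$\fs$, and let $\hat S$ be the corresponding central extension. The affine
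action of $S$ on $\fs^*$ has an orbit which is open and closed, so it is
simply transitive. We need three results from Kirillov's theory
\cite{MW,Ho,CGr}.

\begin{description}
\item[K1] The group $\hat S$ has a unique irreducible unitary
representation $\cV$ with central character $e^{iz/\hbar}$. Every unitary
representation with this central character is a multiple of $\cV$. For
some $d>0$,
\[
\int_S\ip{la}{a'}\overline{\ip{lb}{b'}}\,dl
=d^{-1}\ip{a}{b}\overline{\ip{a'}{b'}} .
\]
\item[K2] For smooth vectors $a,b\in\cV^\infty$, the rank one operator
$\ip{\cdot}{b}a$ is given by a Schwartz kernel on $S$, which depends
continuously on $a$ and $b$. These kernels span a dense subspace of the
Schwartz kernels.
\item[K3] Let $S_0\subset S$ be a subgroup with Lagrangian Lie algebra,
lifted to $\hat S$. Then $\cV=L^2(S/S_0)$ and $\cV^\infty=\cS(S/S_0)$, for
the bundle $\hat S/S_0$. The $S_0$-invariant continuous functionals on
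$\cV^\infty$ form a line.
\end{description}

Suppose that $\hat S$ acts on $\cL$, extending the action of $\RR$. Fix a
unit vector $v\in\cV^\infty$. Let $e$ be the operator on $L^2(X)$ given by
the kernel of $\ip{\cdot}{v}v$, and set
\[
\cH=eL^2(X),\qquad \cS^\flat=e\,\cS(X),\qquad \cD^\flat=\cD(X)^S .
\]
Then $L^2(X)=\cH\otimes\cV$. We write $x[a]$ for the vector $x\otimes a$,
so that $x=x[v]$. By \textbf{K2}, the vectors $x[a]$ with
$x\in\cS^\flat$ and $a\in\cV^\infty$ lie in $\cS(X)$ and span a dense
subspace of it. The algebra $\cD^\flat$ acts on $\cS^\flat$, and
$Z(x[a])=(Zx)[a]$.

Let $\cW$ be the $\CC[\hbar]$-algebra generated by $\fs$, with commutators
$i\hbar([y,z]+\sigma(y,z))$. The action gives a homomorphism
$\cW\to\cD(X)$ and an equivariant moment map $\mu:T^*_\cL X\to\fs^*$. Put
$\Gamma=\mu^{-1}(0)$. Since $S$ is simply transitive on $\fs^*$, we have
$T^*_\cL X\cong S\times\Gamma$. The submanifold $\Gamma$ is symplectic,
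and is orthogonal to the orbits.

\begin{lemma}\label{lem:cleft}
Let a nilpotent group $S$ act algebraically by automorphisms on a
$\CC[\hbar]$-algebra $\mathcal A$. Let $j:\CC[S]\to\mathcal A$ be an
equivariant linear map with $j(1)=1$. Then the map
$\mathcal A^S\otimes_\CC\CC[S]\to\mathcal A$, $a\otimes f\mapsto aj(f)$,
is bijective, and $\mathcal A^S/\hbar=(\mathcal A/\hbar)^S$.
\end{lemma}

\begin{proof}
The coradical of $\CC[S]$ is $\CC1$, so $j$ is convolution invertible
\cite[Lemma 5.2.10]{Mo}. Thus $\mathcal A$ is a cleft comodule algebra,
and the first claim is \cite[Theorem 7.2.2]{Mo}. Reduce modulo $\hbar$ and
take invariants to get the second.
\end{proof}

\subsection{Statement and proof}

Call the action \emph{multiplicative} if $X$ is a polynomial groupoid, $S$
is a Lie 2-group, $\sigma$ is multiplicative, and $\hat S\times\cL\to\cL$
is a groupoid morphism. In this case
\begin{equation}\label{eq:interchange}
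(lf)*(l'g)=(l\circ l')(f*g)
\end{equation}
for all composable $l,l'\in\hat S$. The group of units $S_0$ has
Lagrangian Lie algebra. The quotient $S/S_0$ is a polynomial groupoid with
one object, on which the action is multiplicative. So, by \textbf{K3},
$\cV^\infty$ is a Hilbert algebra satisfying \eqref{eq:interchange}.

\begin{theorem}[reduction theorem]\label{thm:red}
\leavevmode
\begin{enumerate}
\item Multiplication is an isomorphism
$\cD^\flat\otimes\cW\cong\cD(X)$. The module $\cD^\flat$ is free, and
$\cD^\flat/\hbar=\CC[\Gamma]$ as Poisson algebras. Each specialization of
$\cD^\flat$ at $\hbar\ne0$ acts faithfully on $\cS^\flat$. A vector
$\xi\in\cH$ lies in $\cS^\flat$ if $Z\xi\in L^2(X)$ for all
$Z\in\cD^\flat$.
\end{enumerate}
Suppose that the action is multiplicative.
\begin{enumerate}
\item[(2)] The space $\cS^\flat$ has a unique Hilbert algebra structure
such that
\[
x[a]*y[b]=(x*y)[a*b],\qquad x[a]^*=x^*[a^*].
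\]
\item[(3)] The submanifold $\Gamma$ is a symplectic subgroupoid. Let
$\cU^\flat\subset\cD^\flat$ be the algebra of left multipliers of
$\cS^\flat$. Then $\cU^\flat/\hbar$ is the algebra of polynomials on the
base of $\Gamma$, pulled back by the source map. The closures of the
elements of $\cU^\flat$ generate the left von Neumann algebra of
$\cS^\flat$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{1)} Symmetrization is an equivariant isomorphism
$\CC[\fs^*][\hbar]\to\cW$, and $\CC[\fs^*]\cong\CC[S]$.
Lemma~\ref{lem:cleft} gives the decomposition of $\cD(X)$, and shows that
$\cD^\flat/\hbar=\CC[T^*_\cL X]^S=\CC[\Gamma]$. A submodule of a free
$\CC[\hbar]$-module is free. An operator in $\cD^\flat$ which kills
$\cS^\flat$ kills every $x[a]$, hence all of $\cS(X)$. Finally, $\cW$ acts
only on the factor $\cV$. So if $\cD^\flat\xi\subset L^2(X)$, then
$\cD(X)\xi\subset L^2(X)$, and $\xi$ is a Schwartz section.

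\textbf{2)} For $x,y\in\cS^\flat$ and $z\in\cH$, the expression
$\ip{x[a]*y[b]}{z[c]}$ defines a continuous functional on the smooth
vectors of $\cV\otimes\cV\otimes\bar\cV$. By \eqref{eq:interchange}, it is
invariant under the graph of $\circ$. This graph is a Lagrangian subgroup
for the cocycle $(\sigma,\sigma,-\sigma)$. By \textbf{K3}, the functional
is a multiple of $\ip{a*b}{c}$. This defines $x*y\in\cH$. It lies in
$\cS^\flat$ by \textbf{K2}, because $x[a]*y[b]$ is a Schwartz section.

The involutions of $L^2(X)$ and of $\cV$ both intertwine $l\in\hat S$ with
its groupoid inverse. By Schur's lemma, the first is the tensor product of
an antiunitary involution of $\cH$ with the second. The Hilbert algebra
axioms for $\cS^\flat$ now follow from those for $\cS(X)$, on taking
$a,b,c$ with nonzero products.

\textbf{3)} Let $\fk=\ker\tgt\subset\fs$. The moment map is a groupoid
morphism to the dual groupoid $\fs^*\toto\fk^*$. So $\Gamma$ is a
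subgroupoid, and its base is the zero level of the induced map $\mu_0$ to
$\fk^*$.

By \eqref{eq:interchange}, $\fk$ acts by left multipliers, $\ker\src$ acts
by right multipliers, and $S_0$ acts by automorphisms. As
$\fs=\fs_0\oplus\ker\src$, part (2) gives
\[
\cU^\flat=\cU(X)\cap\cD^\flat=\cU(X)^{S_0}.
\]
The form $\sigma$ pairs $\fs_0$ and $\fk$ nondegenerately, so $S_0$ is
simply transitive on $\fk^*$. Apply Lemma~\ref{lem:cleft} to $S_0$ and the
symmetrization map $\CC[\fk^*]\to\cU(X)$. It shows that
$\cU^\flat/\hbar=\CC[\mu_0^{-1}(0)]$, and that $\cU(X)$ is generated by
$\cU^\flat$ and $\fk$.

An element of $\cU^\flat$ has an adjoint on $\cS^\flat$ and commutes with
right multiplications. Hence its closure is affiliated with the left von
Neumann algebra. Conversely, let $T\in B(\cH)$ commute with all these
closures, and put $\tilde T=T\otimes1$. Then
$\ip{\tilde TZf}{g}=\ip{\tilde Tf}{Z^*g}$ for all $Z\in\cU(X)$, first for
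$f,g$ of the form $x[a]$, and then for all $f,g\in\cS(X)$. Differentiating
along one-parameter groups, we see that $\tilde T$ commutes with the
bounded functions on $X_0$, and then with the flows of compactly supported
sections of the Lie algebroid. These generate the left von Neumann algebra
of $X$, since its source fibers are connected. As
$\lm(x[a])=\lm(x)\otimes\lm(a)$, the operator $T$ commutes with every
$\lm(x)$.
\end{proof}

\section{Quantum groups and quantum 2-groups}

In this section, we prove Theorem~\ref{main3}. Fix a factorized crossed
module and a real number $\hbar\neq0$. Put $A=N/R$, $\bar P=P/R$,
$\bar Q=Q/R$ and $S=\bar P\cap\bar Q$. The cocycle $\sigma$ descends to a
nondegenerate cocycle on $\fs$.

\subsection{Closed words}

For $k\ge2$, let
\[
X_k=\{(e_1,\dots,e_{2k})\in(\bar P\times\bar Q)^k\ :\ e_1\cdots e_{2k}=1\}.
\]
The product map $\bar P\times\bar Q\to A$ is a principal $S$-bundle. Hence
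so is the map $X_k\to(\bar P\times\bar Q)^{k-1}$ which forgets two
consecutive letters. In particular $X_k$ is an affine space. Indices are
read cyclically, and the place between two consecutive letters is called a
\emph{corner}.

Let $Y_k\subset(\hat P\times\hat Q)^k$ be the set of words whose product
in $N$ is $1$. A \emph{move} replaces two consecutive letters $e,e'$ by
$e\theta^{-1},\theta e'$, for some $\theta\in\Theta$. Let $\cL_k$ be the
quotient of $Y_k$ by moves.

For words $w,w'$ and an odd index $j$, let $w\ins_jw'$ be the word
obtained by inserting $w'$ after the $j$th letter of $w$ and multiplying
neighboring letters of the same kind.

\begin{lemma}\label{lem:words}
The map $\cL_k\to X_k$ is a principal $\RR$-bundle, and insertion descends
to maps $\cL_k\times\cL_m\to\cL_{k+m-1}$.
\end{lemma}

\begin{proof}
Define the \emph{value} of a word to be its product in the amalgam
$\hat P*_\Theta\hat Q$. It lies in the kernel $K$ of the map from the
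amalgam to $N$. Conjugation on $\Theta$ factors through $N$, so $K$
commutes with $\Theta$. Therefore moves do not change the value. Also
$K\cap\Theta=\RR$.

Every point of $X_k$ lifts to $Y_k$. Given two lifts, we can use moves to
make their first $2k-1$ letters agree. The last letters then differ by an
element of $\RR$, which is the ratio of the two values. So a point of
$\cL_k$ is determined by its image in $X_k$ and its value, and the first
claim follows.

Inserting $w'$ after an initial segment $e$ of $w$ multiplies the value by
the conjugate under $e$ of the value of $w'$. This depends only on the
classes of $w$ and $w'$, again because $K$ commutes with $\Theta$.
\end{proof}

Let $l_P\in\hat P$ and $l_Q\in\hat Q$ lift the same element of $P\cap Q$.
This pair acts at a corner by
\[
(p,q)\mapsto(pl_P^{-1},l_Qq)\qquad\text{or}\qquad
(q,p)\mapsto(ql_Q^{-1},l_Pp),
\]
according to the type of the corner. This defines commuting projective
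actions of $S$ at the $2k$ corners, with opposite cocycles $\pm\sigma$ at
the two types. We apply Theorem~\ref{thm:red} to the group $S^{2k}$, its
representation $(\cV\otimes\bar\cV)^{\otimes k}$ and the vector
$(v\otimes\bar v)^{\otimes k}$. Denote the resulting objects by $\cH_k$,
$\cS_k$, $\cD_k$ and $\Gamma_k$. Rotation of words by two letters acts
unitarily on $\cH_k$ and preserves $\cS_k$.

\begin{lemma}\label{lem:glue}
The map $\ins_j:X_k\times X_m\to X_{k+m-1}$ is a principal $S$-bundle.
Integration along its fibers has the form
\[
x[a]\otimes y[b]\longmapsto U(x\otimes y)[C(a,b)],
\]
where $U:\cH_k\otimes\cH_m\to\cH_{k+m-1}$ is unitary, and $C$ is a
positive multiple of the contraction of the two factors $\cV$, $\bar\cV$
at the corners being glued.
\end{lemma}

\begin{proof}
To recover $w$ and $w'$ from $w\ins_jw'$, one must choose the first and
last letters of $w'$ so that $w'$ is closed. These choices form a torsor
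under $S$. The group acts diagonally at the corner of $w$ following the
$j$th letter and at the initial corner of $w'$. These two corners have
opposite types, and insertion is invariant under the diagonal action on
$\cL_k\times\cL_m$.

Hence the inner product of the fiber integrals of $F$ and $F'$ is a
constant times $\int_S\ip{lF}{F'}\,dl$. Fiber integration also commutes
with the actions at the remaining corners. By \textbf{K1}, it has the
stated form, with $U$ an isometry. It maps Schwartz sections continuously
onto Schwartz sections, so $U$ is onto.
\end{proof}

\subsection{The Kac algebra}

Elements of $X_2$ are called \emph{squares}. Write them as $x=(a,q,b,c)$,
$y=(a',q',b',c')$ and $z=(a'',q'',b'',c'')$. Let
\[
\rho(a,q,b,c)=(b,c,a,q),\qquad \tau(e_1,\dots,e_6)=(e_3,\dots,e_6,e_1,e_2)
\]
be the rotations of $X_2$ and $X_3$.

If the $j$th $\bar Q$-letter of a word $w$ is $c^{-1}$, we can attach the
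square $x$ along this letter. We insert $x$ just before it, cancel it
against $c$, and multiply neighboring letters. Thus
$(\dots,p,c^{-1},p',\dots)$ becomes $(\dots,pa,q,bp',\dots)$. Call the
result $w\cdot_jx$. By the proof of Lemma~\ref{lem:words}, this operation
lifts to the bundles $\cL_k$. It is computed on representatives whose
letters cancel exactly.

In particular, $X_2$ is a polynomial groupoid over $\bar Q$. The square
$x$ has source $c^{-1}$ and target $q$, and
\begin{equation}\label{eq:product}
xy=x\cdot_1y=(aa',q',b'b,c),\qquad x\cdot_2y=\rho(y)\,x .
\end{equation}
The action of $S^4$ is multiplicative, if we regard $S^4$ as the pair
groupoid of $S^2$. The two corners next to $c$ act by left multipliers,
the two corners next to $q$ act by right multipliers, and the involution
exchanges them. It follows that $\cS:=\cS_2$ is a $*$-subalgebra of
$\cS(X_2)$. Its product is proportional to that of
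Theorem~\ref{thm:red}(2), and we denote it by juxtaposition. Let
$\cH=\cH_2$, let $M$ be the left von Neumann algebra of $\cS$, and let
$\varphi$ be its trace.

For $f\in\cS$, integration along the operation $\cdot_j$ defines operators
$\rmu_j(f)$ on $\cH_3$, for $j=1,2,3$. They are bounded by the Schur test,
and they commute for different $j$. Consider the two gluings
\begin{align*}
u(x,y)&=x\ins_3y=(a,q,ba',q',b',c'c),\\
u'(x,y)&=y\ins_1x=(a'a,q,b,cq',b',c').
\end{align*}
Let $U,U':\cH\otimes\cH\to\cH_3$ be the unitaries given by
Lemma~\ref{lem:glue}. Since $u'(x,y)=\tau u(\rho y,x)$, we have
\begin{equation}\label{eq:rot}
U'(f\otimes g)=\tau U(\rho g\otimes f).
\end{equation}
The letters $q,q'$ are left intact by $u$, and the letter $c'$ by $u'$.
So \eqref{eq:product} gives
\begin{gather}
U(\rmu(f)\otimes1)=\rmu_1(f)U,\qquad
U(1\otimes\rmu(f))=\rmu_2(f)U,\label{eq:int1}\\
U'(1\otimes\lm(f))=\rmu_3(\rho f)U'.\label{eq:int2}
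\end{gather}
Define
\[
W^*=U^*U',\qquad \Delta_\hbar(m)=W^*(1\otimes m)W\quad(m\in M).
\]

\begin{proposition}\label{prop:kac}
The triple $(M,\Delta_\hbar,\varphi)$ is a unimodular Kac algebra, with
multiplicative unitary $W$.
\end{proposition}

\begin{proof}
We proceed in three steps.

\textbf{(1)} \emph{$\Delta_\hbar$ takes values in $M\vn M$.}
By \eqref{eq:int2}, $\Delta_\hbar(\lm(f))=U^*\rmu_3(\rho f)U$. By
\eqref{eq:int1}, this operator commutes with $M'\vn M'$.

\textbf{(2)} \emph{$\Delta_\hbar$ is coassociative.}
There are five ways $T_0,\dots,T_4$ of gluing three squares that we need.
Each has two descriptions, which give the same word in $Y_4$:
\begin{align*}
T_0&=u(x_1,x_2)\ins_5x_3=x_1\ins_3u(x_2,x_3),\\
T_1&=u'(x_1,x_2)\ins_5x_3=u(x_2,x_3)\ins_1x_1,\\
T_2&=u'(x_2,x_3)\ins_1x_1=x_3\ins_1u'(x_1,x_2),\\
T_3&=x_1\ins_3u'(x_2,x_3)=u(x_1,x_3)\ins_3x_2,\\
T_4&=u'(x_1,x_3)\ins_3x_2=x_3\ins_1u(x_1,x_2).
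\end{align*}
By Lemma~\ref{lem:glue} and Fubini's theorem, integration along $T_i$ is a
positive multiple of a unitary $U_i:\cH^{\otimes3}\to\cH_4$. Comparing the
descriptions gives
\begin{gather*}
U_1=U_0W_{12}^*,\qquad U_2=U_1W_{23}^*,\\
U_3=U_0W_{23}^*,\qquad U_4=U_3W_{13}^*,\qquad U_2=U_4W_{12}^* .
\end{gather*}
Therefore $W_{23}W_{12}=W_{12}W_{13}W_{23}$. This implies coassociativity.

\textbf{(3)} \emph{$\varphi$ is left and right invariant.}
We have
\[
u(x,y)\cdot_3z=(b''a,q,ba',q',b'a'',q''),
\]
defined on the affine space of triples with $c''c'c=1$. A cyclic
permutation of $x,y,z$ preserves this space and its Lebesgue measure, and
it rotates the resulting word. Hence, for $f,g,h\in\cS$,
\begin{equation}\label{eq:tripod}
\rmu_3(h)U(f\otimes g)=\rmu_2(g)\tau U(h\otimes f)
=\rmu_1(f)\tau^2U(g\otimes h).
\end{equation}
Take $h=\rho\xi$. By \eqref{eq:rot} and \eqref{eq:int1}, the first
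equality becomes
\begin{equation}\label{eq:left}
\Delta_\hbar(\lm(\xi))(f\otimes g)=(1\otimes\rmu(g))\,W^*(f\otimes\xi).
\end{equation}
This holds for $\xi\in\cS$. It extends to all bounded vectors $\xi$, by
bounded approximation and normality of $\Delta_\hbar$.

Put $m=\lm(\xi)$, and apply $\rmu(g')\otimes1$ to \eqref{eq:left}. We find
that $W^*(f\otimes\xi)$ is a bounded vector, whose left multiplication
operator is $\Delta_\hbar(m)(\lm(f)\otimes1)$. Taking norms gives
\[
\varphi\bigl((\omega_f\otimes\id)\Delta_\hbar(m^*m)\bigr)
=\|f\|^2\varphi(m^*m),\qquad \omega_f=\ip{\,\cdot\,f}{f}.
\]
The left side is a lower semicontinuous quadratic form in $f\in\cH$. It is
bounded on a dense subspace, so it is bounded, and the equality holds for
all $f\in\cH$. Every positive normal functional on $M$ is of the form
$\omega_f$. Thus $\varphi$ is left invariant, and $W$ is the
multiplicative unitary in the sense of \cite{KV}.

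The second equality in \eqref{eq:tripod} gives
$\Delta_\hbar(\lm(\xi))(f\otimes g)=(\rmu(f)\otimes1)V(\xi\otimes g)$ for
a unitary $V$. The same argument then proves right invariance.
\end{proof}

\subsection{The second product}

Now suppose that the factorized crossed module is multiplicative. Words
can then be composed letter by letter, using the groupoid structures of
$\hat P$ and $\hat Q$.

This makes $X_k$ a groupoid over the affine space $X_{k,0}$ of closed
words in units. Its source map is a fibration, because the principal
bundle $X_k\to(\bar P\times\bar Q)^{k-1}$ is compatible with $\src$. The
composition also descends from $Y_k$ to $\cL_k$. Indeed, composable
classes have composable representatives, by a move with units. The
stabilizer of a word in $\Theta^{2k}$ is a copy of $\Theta$, and $\src$
maps it onto the stabilizer of the source of the word. So any two choices
of composable representatives differ by composable moves.

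Thus $X_k$ is a polynomial groupoid, and the action of $S^{2k}$ is
multiplicative. Theorem~\ref{thm:red}(2) makes $\cS_k$ a Hilbert algebra,
with a product $*$ and a left von Neumann algebra $\cN_k$. We write
$\lm_*$ for its left multiplications. The rotations $\rho$ and $\tau$ are
groupoid automorphisms which permute the corners, so they are
automorphisms of $*$.

\begin{proposition}\label{prop:two}
With $\cN=\cN_2$, the Kac algebra $M$ is a quantum 2-group.
\end{proposition}

\begin{proof}
The map $u:X_2\times X_2\to X_3$ is a groupoid morphism. It is a principal
$S$-bundle on arrows and a principal $S_0$-bundle on objects. So a pair of
arrows with composable images can be written uniquely as $(w,lw')$, with
$(w,w')$ composable and $l\in S_0$. Denote fiber integration by $u_*$. By
Fubini's theorem,
\[
u_*F*u_*F'=\mathrm{const}\cdot\int_{S_0}u_*(F*lF')\,dl .
\]
Take $F=x[a]\otimes y[b]$ and $F'=x'[a']\otimes y'[b']$. By
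Lemma~\ref{lem:glue} and Theorem~\ref{thm:red}(2), the left side is
\[
\bigl(U(x\otimes y)*U(x'\otimes y')\bigr)[C(a,b)*C(a',b')].
\]
The right side is $U\bigl((x*x')\otimes(y*y')\bigr)[d]$, where $d$ does
not depend on $x,y,x',y'$. Choose $a,b,a',b'$ so that
$C(a,b)*C(a',b')\ne0$. We obtain a constant $c$ such that
\begin{equation}\label{eq:mult}
U\xi*U\xi'=c\,U(\xi*\xi'),\qquad \xi,\xi'\in\cS\otimes\cS .
\end{equation}
Here $c\ne0$, since $U$ has dense range. By \eqref{eq:rot}, $U'$ satisfies
\eqref{eq:mult} with the same constant.

It follows that $U$ conjugates $\cN\vn\cN$ into $\cN_3$, and its commutant
into the commutant of $\cN_3$. So it conjugates $\cN\vn\cN$ onto $\cN_3$,
and so does $U'$. Hence $\Ad W^*$ is an automorphism of $\cN\vn\cN$.

Moreover, $U$ and $U'$ match bounded vectors with bounded vectors, and
\[
\lm_*(U\xi)=c\,U\lm_*(\xi)U^*,\qquad \lm_*(U'\xi)=c\,U'\lm_*(\xi)U'^* .
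\]
The constant cancels in $W^*=U^*U'$, so that
$\lm_*(W^*\xi)=W^*\lm_*(\xi)W$ for every bounded vector $\xi$. Thus
$\Ad W^*$ preserves the trace and induces $W^*$.
\end{proof}

Propositions~\ref{prop:kac} and~\ref{prop:two} prove Theorem~\ref{main3}.

\section{The classical limit}

Throughout this section, $G$ is a nilpotent Poisson group, and the
factorized crossed module is the one given by
Proposition~\ref{prop:model}.

\subsection{The symplectic double groupoid}

\begin{lemma}\label{lem:classical}
The space $\Gamma_k$ is the set of words in $(G^*\times G)^k$ whose
product in $D$ is $1$. Under this identification:
\begin{enumerate}
\item for $\gamma,\gamma'\in\Gamma_2$, the covector $(\gamma,\gamma')$ is
the pullback under $u$ of the word $u(\gamma,\gamma')$, and likewise for
$u'$;
\item the groupoid structure induced on $\Gamma_2$ by \eqref{eq:product}
is given by the same formula, and has base $G$;
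\item for a Poisson 2-group, the groupoid structure induced by letterwise
composition is letterwise composition;
\item at the unit word, the symplectic pairing of the tangent vectors
$(\xi,0,-\xi,0)$ and $(0,x,0,-x)$ is $\pm\ip{\xi}{x}$, with a sign
independent of $\xi\in\fg^*$ and $x\in\fg$.
\end{enumerate}
\end{lemma}

\begin{proof}
Pull a covector back to a word $(e_j)\in Y_k$, and extend it to
$(\hat P\times\hat Q)^k$. At each letter it has a right and a left
trivialization $\mu_j^R,\mu_j^L$, both equal to $1$ on the center. For a
$\hat P$-letter, they are related by
$\mu^R_j=\Ad^*_{e_j}\mu_j^L+c_\alpha(e_j)$, and similarly for a
$\hat Q$-letter.

The moment map at the corner before $e_j$ vanishes exactly when
$\mu_{j-1}^L$ and $\mu_j^R$ agree on $\fp\cap\fq$. As $\fn=\fp+\fq$, this
means that they are the restrictions of a unique $\eta_j\in\fn^*$. Writing
$e_j$ also for its image in $N$, put
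\[
g_j=(1,\eta_j)(e_j,0)(1,\eta_{j+1})^{-1}
=(e_j,\ \eta_j-\Ad^*_{e_j}\eta_{j+1})\in T^*N .
\]
The relation between $\mu^R_j$ and $\mu^L_j$ says that $g_j$ lies in
$\tilde P$ or $\tilde Q$. Clearly $g_1\cdots g_{2k}=1$.

A different extension of the covector changes $\eta_j$ by
$\Ad^*_{(e_1\cdots e_{j-1})^{-1}}\eta$, for some $\eta\in\fn^*$, and does
not change the $g_j$. Conversely, a closed word $(g_j)$ and an arbitrary
$\eta_1$ determine all the $\eta_j$. A move by $\theta\in\Theta$ acts on
$\eta_j$ by the affine map $\tilde r\in\tilde R$ lying over the image of
$\theta$ in $R$. So it replaces $g_{j-1},g_j$ by
$g_{j-1}\tilde r^{-1},\tilde rg_j$. Hence $\Gamma_k$ is the set of closed
words in $\tilde P,\tilde Q$, modulo moves by $\tilde R$. Applying
$\varpi$ gives the stated description.

For (1), choose the extensions so that the two covectors have the same
$\eta$ at the corners being glued. When two letters are multiplied, the
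left trivialization at the first then equals the right trivialization at
the second. This is the condition for the pair to be the pullback of a
covector at the product, and the corresponding $g_j$ multiply.

For (2), take composable words, and lift them so that the letters in
$\tilde Q$ to be cancelled are inverse to each other. If the $\eta$'s are
made to agree at one of the two corners, they agree at the other. The
covectors at the cancelled letters then cancel, and we conclude as in (1).

For (3), lift composable words to composable words in $E$, and take
$\eta_1=0$ for both. Then all the $\eta_j$ are composable in $\fn^*$, and
their composites belong to the composite word. Their pairing with
composable tangent vectors is additive, by the definition of the groupoid
$\fn^*$.

In (2) and (3), this shows that the identification is a groupoid morphism.
Being bijective on arrows, it is an isomorphism.

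For (4), the symplectic form is, up to sign, the differential of
$\sum_j\ip{\mu_j^R}{de_j\,e_j^{-1}}$. Lift $\xi$ to
$(y,\zeta)\in\tilde\fp$ and $x$ to $(y',\zeta')\in\tilde\fq$. The
variations of $(e_j)$ and $(\eta_j)$ are
\[
(y,0,-y,0),\ (0,-\zeta,-\zeta,0)\qquad\text{and}\qquad
(0,y',0,-y'),\ (0,0,-\zeta',-\zeta').
\]
No letter varies under both, so there are no bracket terms. The pairing is
$-\zeta(y')-\zeta'(y)=-\ip{\xi}{x}$.
\end{proof}

Thus $\Gamma_2$ is the space of squares of Lu and Weinstein \cite{LW}. As
$D=GG^*$, the maps $u,u':\Gamma_2\times\Gamma_2\to\Gamma_3$ are
isomorphisms. Put $\cD=\cD_2$, and let $\cS^{(2)}$ be the space
$\cS^\flat$ of $X_2\times X_2$.

\begin{theorem}\label{thm:limit}
The algebra $\cD$ is a flat deformation of $\CC[\Gamma_2]$, and it acts on
$\cS$ for each $\hbar\neq0$.
\begin{enumerate}
\item The operators $W$ and $W^*$ preserve $\cS^{(2)}$. There is an
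automorphism of the $\CC[\hbar]$-algebra $\cD\otimes\cD$ which is
$Z\mapsto W^*ZW$ for each $\hbar\ne0$, and which is the pullback by
$(u')^{-1}\circ u$ at $\hbar=0$.
\item For a Poisson 2-group, letterwise composition makes $\Gamma_2$ a
symplectic groupoid. The left multipliers of $*$ in $\cD$ generate $\cN$,
and reduce at $\hbar=0$ to the functions pulled back by its source map.
The right multipliers generate the commutant of $\cN$, and reduce to the
functions pulled back by its target map.
\end{enumerate}
\end{theorem}

The subgroup $G\subset\Gamma_2$ of words $(1,g,1,g^{-1})$ is a subgroupoid
for letterwise composition, and carries the given 2-group structure. So
(2) recovers this structure from $\cN$.

\begin{proof}
Everything except (1) follows from Theorem~\ref{thm:red} and
Lemma~\ref{lem:classical}.

Let $Y=X_2\times X_2$, and let $J\subset\cD(Y)$ be the right ideal
generated by the diagonal action of $\fs$. Trivializing the principal
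bundle $u$, we see that $(\cD(Y)/J)^S=\cD(X_3)$, and that this
identification is implemented by $u_*$. On the other hand,
Theorem~\ref{thm:red}(1) gives
\[
\cD(Y)=\cD\otimes\cD\otimes\cW_6\otimes(\cW\otimes\bar\cW).
\]
Here $\cW_6$ comes from the six surviving corners, and
$\cW\otimes\bar\cW$ from the two glued ones. The quotient of
$\cW\otimes\bar\cW$ by the right ideal generated by the diagonal $\fs$ is
isomorphic, as an $S$-module, to $\cW\cong\CC[S][\hbar]$. Its invariants
are $\CC[\hbar]$. Hence $\cD(X_3)=\cD\otimes\cD\otimes\cW_6$.

Taking invariants under the six corners, we get an isomorphism
$Z\mapsto\bar Z$ from $\cD\otimes\cD$ onto $\cD_3$, with $UZ=\bar ZU$ on
$\cS^{(2)}$. By Lemma~\ref{lem:classical}(1), its inverse reduces to the
pullback by $u$.

If $F\in\cS_3$, then $ZU^*F=U^*\bar ZF$ as distributions, for all
$Z\in\cD\otimes\cD$. So $U^*F\in\cS^{(2)}$, by Theorem~\ref{thm:red}(1).
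Thus $U$ maps $\cS^{(2)}$ onto $\cS_3$. The same statements hold for $U'$,
and (1) follows.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{main1}]
Let $M_\hbar$ be the Kac algebra of Proposition~\ref{prop:kac}. Let
$\cO\subset\cD$ be the algebra of left multipliers for the product
\eqref{eq:product}. It is a $*$-algebra and a free module.
Theorem~\ref{thm:red} gives property (2). Together with
Lemma~\ref{lem:classical}(2), it also identifies $\cO/\hbar\cO$ with
$\CC[G]$, pulled back by the source map $(a,q,b,c)\mapsto c^{-1}$.

For $x\in\cO$, let $\Delta(x)\in\cD\otimes\cD$ be the image of
$1\otimes x$ under the automorphism of Theorem~\ref{thm:limit}. Then (3)
holds on the domain $\cS^{(2)}$.

We check that $\Delta(x)\in\cO\otimes\cO$. For $f\in\cS$, we have
$\Delta(x)\Delta_\hbar(\lm(f))=\Delta_\hbar(\lm(xf))$ on $\cS^{(2)}$. Let
$T$ be $\rmu(g)\otimes1$ or $1\otimes\rmu(g)$, with $g\in\cS$. It commutes
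with $\Delta_\hbar(M_\hbar)$. So $[\Delta(x),T]$ vanishes on the span of
$\Delta_\hbar(\lm(\cS))\cS^{(2)}$, which is dense in $\cH\otimes\cH$. This
commutator has an adjoint on $\cS^{(2)}$, hence it is zero.

Expand $\Delta(x)$ in a basis of one factor $\cD$. By faithfulness, the
coefficients are left multipliers. So $\Delta(x)$ lies in
$(\cO\otimes\cD)\cap(\cD\otimes\cO)$. This intersection is
$\cO\otimes\cO$, because $\cD/\cO$ is torsion free.

The operators $W_{12},W_{13},W_{23}$ normalize $\cD^{\otimes3}$. By
Theorem~\ref{thm:red}(1), they preserve the space $\cS^\flat$ of $X_2^3$.
The pentagon identity therefore shows that $\Delta$ is coassociative.

The last letter of $u'(\gamma,\gamma')$ is $c'$, and that of
$u(\gamma,\gamma')$ is $c'c$. So, modulo $\hbar$, the map $\Delta$ sends
$f\in\CC[G]$ to $f(c^{-1}c'^{-1})$. This is the coproduct of $\CC[G]$.

It remains to identify the Poisson bracket. It is multiplicative, since
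$\Delta$ is a homomorphism. By Drinfeld's theorem \cite{Dr}, it is
determined by its linearization at $1\in G$. Now $G$, with this bracket,
is the base of the symplectic groupoid $\Gamma_2$. Up to a sign, the
symplectic form identifies the Lie algebra of the isotropy group at $1$
with $T_1^*G$, endowed with the linearized bracket \cite{CDW}. The
isotropy group consists of the words $(h,1,h^{-1},1)$, and is $G^*$. By
Lemma~\ref{lem:classical}(4), the linearized bracket is that of $\fg^*$,
up to sign. Replacing $\hbar$ by $-\hbar$ if necessary, we obtain (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
By Proposition~\ref{prop:model}, the factorized crossed module can be
chosen to be multiplicative. Then $M_\hbar$ is a quantum 2-group by
Proposition~\ref{prop:two}. Its classical limit is described by
Theorems~\ref{main1} and~\ref{thm:limit}.
\end{proof}

\subsection{Coboundary Poisson 2-groups}

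We end with two families to which the theorems apply.

\begin{example}\label{ex:tri}
Let $\fg$ be nilpotent, and let $r\in\wedge^2\fg$ satisfy $[r,r]=0$. The
map $r^\sharp:\fg^*\to\fg$ is a homomorphism, and $\fg^*$ acts on its
kernel through the coadjoint action of $\fg$. So $\fg^*$ is nilpotent.
Hence every triangular Poisson structure on a simply connected nilpotent
group is the classical limit of Kac algebras.
\end{example}

\begin{example}
Let $\phi:\mathfrak m\to\mathfrak h$ be a crossed module of Lie algebras
such that $\fg=\mathfrak h\ltimes\mathfrak m$ is nilpotent. Let
$r\in\wedge^2\mathfrak m$ satisfy $[r,r]=0$. Then $r$ is an $r$-matrix of
the crossed module in the sense of \cite[\S3.4]{CSX}, and it defines a
Poisson 2-group.

The map $x\mapsto\phi(x)-x$ is a homomorphism from $\mathfrak m$ onto an
ideal of $\fg$ which commutes with $\mathfrak m$. Let $r'$ be the image of
$r$. By the computation in \cite[\S3.2]{CSX}, the cobracket of $\fg$ is,
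up to sign, the coboundary of $r-r'$. Since $[r-r',r-r']=0$,
Example~\ref{ex:tri} shows that this Poisson 2-group is nilpotent. It is
therefore the classical limit of a family of quantum 2-groups.
\end{example}

\end{document}
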